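\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{hecke}{Hecke's transformation formula}

\newcommand{\mm}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Conrey--Farmer converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conrey and Farmer proved, for thirteen levels $N$ between $5$ and $23$, that a Dirichlet series with the functional equation and Euler product of a newform comes from a modular form on $\Gamma_0(N)$. Their proof works through a list of generators for each group, and it needs a separate argument for each of $N=14$, $15$ and $23$. We give a short proof which uses no such lists. A Euclidean algorithm reduces the theorem to a statement about the points $1/2$, $1/3$ and $1/4$, and that statement follows from the local factors at $2$ and $3$.
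\end{abstract}

\maketitle

\section{Introduction and statement of results}

A converse theorem recognizes the $L$-function of a modular form from its analytic properties. Hecke \cite{H} showed in 1936 that one functional equation is enough when the level is at most $4$. For higher levels Weil \cite{W} added functional equations for the twists by Dirichlet characters. Conrey and Farmer \cite{CF} found that, at several small levels, an Euler product can do the work of the twists. The purpose of this paper is to give a simpler proof of their theorem. We begin with the notation, most of which is theirs.

Put $e(z)=e^{2\pi iz}$ and
\[
F(s)=\sum_{n=1}^\infty \frac{a_n}{n^s},\qquad f(z)=\sum_{n=1}^\infty a_ne(nz).
\]
The series $F$ is called EBV if it converges in a right half-plane and $\Gamma(s)F(s)$ extends to an entire function which is bounded in vertical strips. A functional equation of degree $2$, level $N$ and weight $k$ is an identity
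\[
\Phi(s)=\eps(-1)^{k/2}\Phi(k-s),\qquad\text{where}\quad
\Phi(s)=\Bigl(\frac{\sqrt N}{2\pi}\Bigr)^s\Gamma(s)F(s),\quad \eps=\pm1 .
\]
The weight $k$ is a positive even integer. (For odd $k$, two applications of the identity give $F=0$.)

For a function $g$ on the upper half-plane, write
\[
(g|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}g\Bigl(\frac{az+b}{cz+d}\Bigr),
\qquad \gamma=\mm abcd\in GL_2(\R)^+ ,
\]
and extend this right action to linear combinations of matrices. Scalar matrices act trivially, so we identify a matrix with its M\"obius map. As usual, $\Gamma_0(N)$ consists of the elements of $SL_2(\Z)$ with $N\mid c$. We set
\[
\beta(x)=\mm 1x01,\qquad P=\beta(1),\qquad H_M=\mm 0{-1}M0 .
\]
The functional equation enters only through the following classical consequence of Mellin inversion; see \cite{H} or \cite[Theorem 4.3.5]{M}.

\begin{hecke}
If $F$ is EBV and satisfies the functional equation above, then $f|H_N=\eps f$.
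\end{hecke}

An Euler product of degree $2$, level $N$ and weight $k$ is a factorization $F=\prod_pF_p$ in which
\[
F_p(s)^{-1}=
\begin{cases}
1-a_pp^{-s}+p^{k-1-2s}&\text{if } p\nmid N,\\
1-a_pp^{-s},\ \text{ with } a_p=\pm p^{k/2-1},&\text{if } p\,\|\,N,\\
1&\text{if } p^2\mid N.
\end{cases}
\]
In \cite{CF} the sign in the middle line is $+$. We allow either sign.

\begin{theorem}[Conrey--Farmer]
Let $N\in\{5,6,\dots,12\}\cup\{14,15,16,17,23\}$. If $F$ is EBV, with a functional equation and an Euler product of degree $2$, level $N$ and weight $k$, then $f|\gamma=f$ for every $\gamma\in\Gamma_0(N)$.
\end{theorem}

Only the local factors at $2$ and $3$ will be used.

\begin{corollary}
If moreover $N\ne9,16$, then $f$ is a cusp form.
\end{corollary}

The two square levels must be left out of the corollary, because there the hypotheses are satisfied by certain Eisenstein series \cite[\S5]{CF}.

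The proof in \cite{CF} starts from a computed set of generators for each of the thirteen groups. Most generators are treated by an identity among Hecke operators, together with Weil's lemma on elliptic matrices. The rest, at $N=14$, $15$ and $23$, are treated by three special arguments, the first of which also needs the local factor at $5$. Bettin et al.\ \cite{B} recast the method in terms of twists by Ramanujan sums and applied it to nine of the thirteen levels, with generators verified by computer. Further levels were obtained in \cite{CFOS}, \cite{BCOZ} and \cite{Z}. Booker, Lee and Zubrilina \cite{BLZ} have recently reached every $N\le36$ other than $29$ and $31$; their proof of this is long, and is deposited separately from their paper. For general $N$ the problem is open.

We keep the two basic tools of \cite{CF}, namely the Ramanujan-sum twists and Weil's lemma, and make two changes. First, we work in the group obtained by adjoining the Atkin--Lehner involutions to $\Gamma_0(N)$. There the pigeonhole principle shows that only fractions of denominator less than $\sqrt N$ matter (Lemma~1). This replaces all the lists of generators, and a relation in the group can be checked by following a single rational number. Second, one argument with three half-turns (Lemma~5) replaces the three special arguments. As a result we need twists only to the moduli $2$, $3$, $4$ and $6$, where they can be written down directly.

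Several of the steps have earlier sources. Lemma~1 is a form of Ford's method of isometric circles \cite{F}. The same bound $\sqrt N$ appears in a version of Weil's theorem for prime $N$ announced in \cite{BLZ}. Lemma~2 contains the cases we need of \cite[Theorem 2 and Lemma 3]{CF} and of the general functional equation for Ramanujan-sum twists in \cite{B} and \cite{BLZ}. Lemma~3 is Weil's lemma, and Lemma~4 is a case of \cite[Corollary 3]{CF}. Involutions acting on the error in a transformation law were used at level $13$ in \cite{CFOS}, and the change of variable we make when $4\mid N$ was used at level $32$ in \cite{Z}. All five lemmas are proved here in full.

Section~2 contains the Euclidean algorithm and settles the levels divisible by $4$. Section~3 extracts the relations given by the local factors and settles the other levels up to $10$. The last five levels are treated in Section~4, and Corollary~1 is proved in Section~5.

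\section{A Euclidean algorithm}

Let $N>1$, and let $\ell$ be a positive divisor of $N$ with $(\ell,N/\ell)=1$. A matrix of \emph{type} $\ell$ is a matrix of determinant $\ell$ of the form
\begin{equation}\label{type}
\mm{\ell a}{b}{Nc}{\ell d},\qquad a,b,c,d\in\Z,\qquad \ell ad-\frac N\ell\,bc=1 .
\end{equation}
For example, $H_N$ has type $N$. The product of matrices of types $\ell$ and $\ell'$ is $(\ell,\ell')$ times a matrix of type $\ell\ell'/(\ell,\ell')^2$. So these M\"obius maps form a group $\Gamma^*(N)$, the group of Atkin and Lehner \cite{AL}, and the type is a homomorphism with kernel $\Gamma_0(N)$. Putting $c=0$ in \eqref{type}, we see that \emph{the only elements of $\Gamma^*(N)$ which fix $\infty$ are the powers of $P$.}

\begin{lemma}
Let $\Lambda$ be a subgroup of $\Gamma^*(N)$ containing $P$. If the orbit $\Lambda\infty$ contains every fraction with denominator less than $\sqrt N$, then $\Lambda=\Gamma^*(N)$.
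\end{lemma}

\begin{proof}
Scale each $\gamma\in\Gamma^*(N)$ to have determinant $1$, and let $h(\gamma)$ be the square of its lower left entry. This is a nonnegative integer. In a given coset $\Lambda\gamma$, choose the representative $\gamma$ with $h(\gamma)$ least. If $h(\gamma)=0$, then $\gamma$ is a power of $P$ and the coset is $\Lambda$. So suppose that $h(\gamma)>0$. In the notation of \eqref{type}, $x=\gamma\infty$ is then a fraction with denominator $|c|N/\ell$.

Let $Q=\lceil\sqrt N\,\rceil$. Two of the $Q$ points $0,x,\dots,(Q-1)x$ of $\R/\Z$ are less than $1/\sqrt N$ apart. For otherwise $N=Q^2$ and the points are equally spaced, so that $x$ has denominator $Q$. Then $|c|N/\ell=Q$ and $\ell=|c|Q$, and \eqref{type} gives $Q\mid1$, which is false. Hence there is a fraction $r/q$, which we may take in lowest terms, with
\[
1\le q<\sqrt N\qquad\text{and}\qquad |qx-r|<1/\sqrt N .
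\]

Choose $\sigma\in\Lambda$ with $\sigma(r/q)=\infty$, and let $\ell'\le N$ be its type. By \eqref{type}, the scaled bottom row of $\sigma$ is $\sqrt{\ell'}$ times a primitive integer vector, so it is $\pm\sqrt{\ell'}\,(q,-r)$. Therefore
\[
h(\sigma\gamma)=\ell'(qx-r)^2\,h(\gamma)<h(\gamma),
\]
contrary to the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem 1 for $N=8$, $12$ and $16$]
Write $N=4M$. Since $\sqrt M\le2$, Lemma~1 shows that $P$ and $H_M$ generate $\Gamma^*(M)$. A word of type $1$ contains $H_M$ an even number of times, so $\Gamma_0(M)$ is generated by $P$ and $W=H_MP^{-1}H_M=\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)$.

Put $g(z)=f(z/2)$, so that $g|H_M=\eps g$. Since $a_n=0$ for even $n$, we have $g|P=-g$, and hence $g|W=-g$. Now $f$ is invariant under $\left(\begin{smallmatrix}a&b\\Nc&d\end{smallmatrix}\right)\in\Gamma_0(N)$ if and only if $g$ is invariant under $\gamma=\left(\begin{smallmatrix}a&2b\\2Mc&d\end{smallmatrix}\right)$. So we need $\gamma$ to be a word of even length in $P^{\pm1}$ and $W^{\pm1}$.

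If $M=3$, reduce modulo $2$. Then $P$ and $W$ become transpositions in $SL_2(\Z/2\Z)\cong S_3$, while $\gamma$ becomes the identity. If $M$ is even, all diagonal entries in $\Gamma_0(M)$ are odd, so $\left(\begin{smallmatrix}*&u\\Mv&*\end{smallmatrix}\right)\mapsto u+v$ is a homomorphism to $\Z/2\Z$. It sends $P$ and $W$ to $1$, and $\gamma$ to $0$. In both cases the length is even.
\end{proof}

\section{The local factors at $p=2$ and $p=3$}

In this section and the next, $N$ is one of the ten remaining levels. Put
\[
\alpha_p=p^{1-k/2}a_p,\qquad f_q=\sum_{\substack{r\bmod q\\ (r,q)=1}}f|\beta(r/q).
\]
Thus $\alpha_p=\pm1$ when $p\,\|\,N$.

\begin{lemma}
If $q\in\{1,2,3,4,6\}$ is prime to $N$, then $f_q|H_{q^2N}=\eps f_q$. If $p\,\|\,N$, then $f_p|H_{pN}=-\alpha_p\eps f_p$.
\end{lemma}

\begin{proof}
Let $[t]$ be the map $z\mapsto tz$. Since $[t]H_{mN}=H_N[m/t]$, the matrix $H_{mN}$ carries $f|[t]$ to $\eps f|[m/t]$. We have $f+f_p=p\sum_na_{pn}e(pnz)$. The local factor at $p$ says that $a_{pn}=a_pa_n-p^{k-1}a_{n/p}$, where the last term is omitted if $p\nmid n$ or $p\,\|\,N$. Hence
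\begin{align*}
f_p&=f\big|\bigl(-[1]+\alpha_p[p]\bigr)&&\text{if } p\,\|\,N,\\
f_p&=f\big|\bigl(-[1]+\alpha_p[p]-[p^2]\bigr)&&\text{if } p\nmid N.
\end{align*}
For $q=4$ or $6$ prime to $N$, the rule $[t]\beta(x)=\beta(tx)[t]$ now gives
\begin{align*}
f_4&=(f+f_2)|\beta(\tfrac14)=\alpha_2f_2|[2]-f|[4]
   =f\big|\bigl(-\alpha_2[2]+(\alpha_2^2-1)[4]-\alpha_2[8]\bigr),\\
f_6&=f_3|\beta(\tfrac12)
   =f\big|\bigl(-[1]+\alpha_2[2]-[4]\bigr)\bigl(-[1]+\alpha_3[3]-[9]\bigr).
\end{align*}
The substitution $[t]\mapsto[p/t]$ multiplies the first of these four expressions by $-\alpha_p$. Each of the other three expressions for an $f_q$ is unchanged by $[t]\mapsto[q^2/t]$. The case $q=1$ is Hecke's formula.
\end{proof}

We next collect these signs into a character. The level $N$ is a prime power unless $N=6$, $10$, $14$ or $15$. In those four cases it is a product of two primes, and we call the smaller one $p_0$. Let $\psi:\Gamma^*(N)\to\{\pm1\}$ be the character which depends only on the type, is $\eps$ on type $N$, and in those four cases is $-\alpha_{p_0}\eps$ on type $N/p_0$. It is trivial on $\Gamma_0(N)$, so Theorem~1 will follow from
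\begin{equation}\label{goal}
f|\gamma=\psi(\gamma)f\qquad\text{for all }\gamma\in\Gamma^*(N).
\end{equation}

We shall use the following denominators $q$:
\[
\begin{array}{c|c|c|c|c}
q&1,\ 2&3&4&6\\ \hline
N&\text{all ten levels}&11,\ 14,\ 15,\ 17,\ 23&23&17,\ 23
\end{array}
\]
Put $\ell=N/(q,N)$ and $N_q=\ell q^2$. In each case $q$ divides $\ell+1$, and either $(q,N)=1$ or $q=p_0$. For $x=r/q$ in lowest terms, let
\[
S_x=\beta(x)H_{N_q}\beta(-x),\qquad\text{that is,}\qquad S_x(z)=x-\frac1{N_q(z-x)} .
\]
This is the half-turn about the point $x+i/\sqrt{N_q}$, and it exchanges $x$ and $\infty$. Since $r^2\equiv1\pmod q$, its matrix
\[
\mm{\ell r}{-(\ell r^2+1)/q}{\ell q}{-\ell r}
\]
has type $\ell$, so $S_x\in\Gamma^*(N)$. Write $\eps_q=\psi(S_x)$. Then Lemma~2 says that $f_q|H_{N_q}=\eps_qf_q$. The failure of \eqref{goal} for $S_x$ is measured by
\[
D_x=f-\eps_qf|S_x .
\]

\begin{corollary}
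If $x$ has denominator $1$ or $2$, then $D_x=0$. If $x$ and $y$ have the same denominator $q>2$ from the table, and $x-y\notin\Z$, then
\[
D_x|\beta(x-y)=-D_y .
\]
\end{corollary}

\begin{proof}
The function $D_x|\beta(x)=f|\beta(x)-\eps_qf|\beta(x)H_{N_q}$ depends only on $x$ modulo $1$. Its sum over the classes of denominator $q$ is $f_q-\eps_qf_q|H_{N_q}=0$. There is one such class for $q=1,2$, and there are two for $q=3,4,6$.
\end{proof}

Let $\Lambda$ be the group generated by $P$ and by those $S_x$ for which $D_x=0$. Then $f|\gamma=\psi(\gamma)f$ for all $\gamma\in\Lambda$. Call the points of $\Lambda\infty$ \emph{good}. If $D_x=0$, then $x=S_x(\infty)$ is good. In particular $0$ and $1/2$ are good.

By Corollary~2, the $D_x$ with a given denominator vanish together. Since $S_{-x}(-z)=-S_x(z)$, it follows that the set of good points is preserved by $x\mapsto-x$, as well as by $x\mapsto x\pm1$. A fraction of denominator $q\le4$ is congruent to $\pm1/q$ modulo $1$, and $\sqrt N<5$. So Lemma~1 gives:

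\begin{corollary}
If $1/q$ is good for each $q$ with $3\le q<\sqrt N$, then \eqref{goal} holds.
\end{corollary}

\begin{proof}[Proof of Theorem 1 for $N=5$, $6$, $7$, $9$ and $10$]
For $N\le9$ the condition in Corollary~3 is empty. For $N=10$ we have $N_2=20$, and $1/3$ is good because
\[
\tfrac12\ \xrightarrow{\ S_0\ }\ -\tfrac15\ \xrightarrow{\ P\ }\ \tfrac45\ \xrightarrow{\ S_{1/2}\ }\ \tfrac13 .\qedhere
\]
\end{proof}

\section{Elliptic elements}

Now let $N=11$, $14$, $15$, $17$ or $23$. We must show that $1/3$ is good, and for the last two levels that $1/4$ is good as well.

For a matrix $E$ put $\tau(E)=(\operatorname{tr}E)^2/\det E$. This is unchanged by scaling and by conjugation. Multiplying out, we find
\begin{equation}\label{trace}
\tau\bigl(H_A\,\beta(u)\,H_B\,\beta(v)\bigr)=\frac{(uvAB-A-B)^2}{AB}.
\end{equation}

\begin{lemma}[Weil]
Let $E\in GL_2(\Q)^+$, with $0<\tau(E)<4$ and $\tau(E)\notin\Z$. If $g$ is holomorphic in the upper half-plane and $g|E=\pm g$, then $g=0$.
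\end{lemma}

\begin{proof}
Scale $E$ to have determinant $1$, with bottom row $(c,d)$. Since $\tau(E)<4$, it fixes a point $z_0$ of the upper half-plane. Then $\zeta=cz_0+d$ is an eigenvalue of $E$, and $E'(z_0)=\zeta^{-2}$. Suppose that $g\ne0$ vanishes to order $n\ge0$ at $z_0$. Comparing leading Taylor coefficients in $g|E=\pm g$ gives $\zeta^{-k-2n}=\pm1$. So $\zeta$ is a root of unity, and the rational number $\tau(E)=(\zeta+\zeta^{-1})^2$ is an algebraic integer. This contradicts $\tau(E)\notin\Z$.
\end{proof}

We apply Lemma~3 twice. Each time we move $D_x$ by a half-turn which is known to lie in $\Lambda$, and then translate it by Corollary~2.

\begin{lemma}
If $N=17$, then $D_{1/3}=0$. If $N=23$, then $D_{1/4}=0$.
\end{lemma}

\begin{proof}
Write $N+1=mn$, where $\{m,n\}$ is $\{3,6\}$ or $\{4,6\}$. The map $S_0=H_N$ sends the center $(1+i/\sqrt N)/m$ of $S_{1/m}$ to the center $(-1+i/\sqrt N)/n$ of $S_{-1/n}$. Hence $S_{1/m}H_N=H_NS_{-1/n}$, and so $D_{1/m}|H_N=\eps D_{-1/n}$. By Corollary~2,
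\[
D_{1/m}\big|H_N\,\beta(-2/n)=-\eps D_{1/n}.
\]
The same holds with $m$ and $n$ exchanged, so $D_{1/m}$ is invariant under
\[
E=H_N\,\beta(-2/n)\,H_N\,\beta(-2/m).
\]
By \eqref{trace}, $\tau(E)=\bigl(2-\frac4{N+1}\bigr)^2$, which is $(16/9)^2$ or $(11/6)^2$. Lemma~3 gives $D_{1/m}=0$.
\end{proof}

For the second application, put
\[
\mu=S_{1/3}S_{1/2}S_{2/3},\qquad w=\mu(\infty),\qquad E=S_{1/2}\,\beta(\tfrac13)\,S_{1/3}.
\]
Then $w=S_{1/3}\bigl(S_{1/2}(\tfrac23)\bigr)$. Also
\[
\beta(-\tfrac12)\,E\,\beta(\tfrac12)=H_{N_2}\,\beta(\tfrac16)\,H_{N_3}\,\beta(\tfrac16),
\]
so $\tau(E)$ is given by \eqref{trace}. The values are as follows.
\[
\begin{array}{c|ccccc}
N&11&14&15&17&23\\ \hline
N_2&44&28&60&68&92\\
N_3&99&126&45&153&207\\
S_{1/2}(2/3)&4/11&2/7&2/5&7/17&10/23\\
w&0&1/2&0&1/4&2/7\\
\tau(E)&1/9&8/9&1/3&4/9&25/9
\end{array}
\]

\begin{lemma}
If $w$ is good, then $D_{1/3}=0$.
\end{lemma}

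\begin{proof}
Let $w=\lambda\infty$ with $\lambda\in\Lambda$. Then $\lambda^{-1}\mu$ fixes $\infty$, so it is a power of $P$, and $\mu\in\Lambda$. Thus $f|\mu=\psi(\mu)f=\eps_2f$. Since $S_{1/3}S_{1/2}=\mu S_{2/3}$, we obtain
\[
D_{1/3}|S_{1/2}=\eps_2f-\eps_3f|\mu S_{2/3}=\eps_2D_{2/3}.
\]
Next, $D_{2/3}|\beta(\tfrac13)=-D_{1/3}$ by Corollary~2. Finally, $D_{1/3}|S_{1/3}=-\eps_3D_{1/3}$, because $S_{1/3}$ is an involution. Together these give $D_{1/3}|E=\pm D_{1/3}$. By the last row of the table, Lemma~3 applies.
\end{proof}

\begin{proof}[Proof of Theorem 1 for $N=11$, $14$, $15$, $17$ and $23$]
We check the condition of Corollary~3.

For $N=11$, $14$ and $15$, the point $w$ is $0$ or $1/2$, which is good. So $1/3$ is good by Lemma~5.

For $N=17$, Lemma~4 puts $S_{1/3}$ and $S_{2/3}$ in $\Lambda$. So $1/3$ is good, and so is $\mu(\infty)=1/4$.

For $N=23$, Lemma~4 puts $S_{\pm1/4}$ in $\Lambda$, so $\pm1/4$ are good. Here $N_4=368$, and
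\[
-\tfrac14\ \xrightarrow{\ S_0\ }\ \tfrac4{23}\ \xrightarrow{\ S_{1/4}\ }\ \tfrac27=w .
\]
So $w$ is good, and $1/3$ is good by Lemma~5.
\end{proof}

Theorem~1 is now proved at all thirteen levels.

\section{Behavior at the cusps}

Because we have a transformation law for the larger group, cuspidality needs no further use of the Euler product.

\begin{proof}[Proof of Corollary 1]
Suppose first that $N$ is squarefree. Given $r/q$ in lowest terms, put $\ell=N/(q,N)$. Then $(\ell r,q)=1$, so there are integers $b,d$ with $\ell rd-bq=1$. The matrix $\gamma=\left(\begin{smallmatrix}\ell r&b\\ \ell q&\ell d\end{smallmatrix}\right)$ has type $\ell$ and sends $\infty$ to $r/q$. By \eqref{goal} we have $f|\gamma=\pm f$, which vanishes at $\infty$. Hence $f$ vanishes at $r/q$.

For $N=8$ and $12$, we saw in Section~2 that $g(z)=f(z/2)$ is preserved up to sign by generators of $\Gamma^*(N/4)$. Since $N/4$ is squarefree, the same argument shows that $g$ vanishes at every cusp, and therefore so does $f$.
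\end{proof}

\end{document}
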